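\documentclass[12pt]{amsart}
\usepackage[margin=0.8in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness for fractional equations in epigraphs]{On uniqueness and monotonicity for fractional equations in epigraphs: general nonlinearities, rough graphs and counterexamples}
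\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove uniqueness and monotonicity for the Dirichlet problem $\Ds u=f(u)$ in an epigraph, with no monotonicity or nondegeneracy assumption on $f$ near its stable zero. The graph only needs to be continuous with bounded local oscillation. Two counterexamples show that neither the condition on the graph nor a condition on $f$ at the origin can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Berestycki, Caffarelli and Nirenberg \cite{BCN}, epigraphs have been a basic class of unbounded domains in which one tries to classify positive solutions of semilinear equations. This paper concerns the nonlocal problem
\begin{equation}\label{P}
\begin{cases}
\Ds u=f(u)&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{in }\R^N\setminus\Omega,
\end{cases}
\qquad\quad \Omega:=\{(x',x_N): x_N>\varphi(x')\},
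\end{equation}
where $N\ge2$, $s\in(0,1)$ and $\varphi:\R^{N-1}\to\R$ is continuous.

The reference result is due to Dipierro, Soave and Valdinoci \cite[Theorem 1.1]{DSV}. They assume that $\varphi$ is globally Lipschitz and that, for some $\mu>0$,
\begin{itemize}
\item[($f1$)] $f$ is locally Lipschitz, positive in $(0,\mu)$ and non-positive in $[\mu,+\infty)$;
\item[($f2$)] $\liminf_{t\to0^+}f(t)/t>0$;
\item[($f3$)] $f$ is non-increasing in a left neighbourhood of $\mu$.
\end{itemize}
They prove that a bounded solution is unique, is increasing in $x_N$, and tends to $\mu$ away from $\pa\Omega$. Assumption ($f3$) provides the maximum principle at infinity on which the sliding method rests. The main results below are:
\begin{itemize}
\item the removal of ($f3$), for all $N$ and $s$, in a class of epigraphs that contains all the uniformly continuous ones;
\item a weaker form of ($f2$), and an example showing that it cannot simply be dropped;
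\item the failure of uniqueness in a smooth epigraph under ($f1$)--($f3$).
\end{itemize}

\subsection{Uniqueness and monotonicity}
On the continuous function $\varphi$ we assume only that
\begin{equation}\label{osc}
\sup_{|x'-y'|\le1}|\varphi(x')-\varphi(y')|<+\infty .
\end{equation}
This holds if $\varphi$ is uniformly continuous, and also for functions such as $|x'|+\sin|x'|^2$. On the nonlinearity we assume that
\begin{itemize}
\item[($F1$)] $f$ is Lipschitz in $[0,\mu]$, $f(0)\ge0$, $f(\mu)=0$, and $\int_t^\mu f>0$ for every $t\in[0,\mu)$;
\item[($F2$)] if $s\ge1/2$, then $f\ge0$ in a left neighbourhood of $\mu$.
\end{itemize}
Both conditions follow from ($f1$). They also cover ignition nonlinearities and bistable ones with positive integral. An example satisfying ($f1$) and ($f2$) but not ($f3$) is $t(1-t)\big(2+\sin(3\log|1-t|)\big)$.

\begin{theorem}\label{main}
Assume \eqref{osc}, ($F1$) and ($F2$). Then \eqref{P} has exactly one solution $u$ with $\sup u=\mu$. Moreover:
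\begin{itemize}
\item[($i$)] $u<\mu$ in $\Omega$;
\item[($ii$)] $u(x)\to\mu$ uniformly as $\dist(x,\pa\Omega)\to+\infty$ in $\Omega$;
\item[($iii$)] $\pa_{x_N}u>0$ in $\Omega$. If $\varphi$ has Lipschitz constant $K$, then $\pa_{x_N}u+a\cdot\nabla_{x'}u>0$ in $\Omega$ whenever $K|a|<1$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{osc}, ($f1$) and
\begin{equation}\label{fujita}
\liminf_{t\to0^+}\frac{f(t)}{t^{1+2s/N}}>0 .
\end{equation}
Then the solution of Theorem \ref{main} is the only bounded solution of \eqref{P}.
\end{corollary}

Theorem 1.1 of \cite{DSV} has two further items: H\"older continuity, and a power-like lower bound near $\pa\Omega$. Their proofs use only ($f1$), ($i$), ($ii$) and the Lipschitz geometry. Hence that whole theorem holds with ($f3$) deleted and ($f2$) relaxed to \eqref{fujita}.

The closest earlier results are the following. In the half-space, Barrios, Del Pezzo, Garc\'ia-Meli\'an and Quaas \cite{BDGQ} classified the solutions whose supremum is a zero of $f$, for every locally Lipschitz $f$, and showed that the integral condition in ($F1$) is necessary there. They reduce the problem to one dimension, which is possible only for a flat boundary. The sliding arguments of \cite{LC,DQ} treat other nonlocal operators and keep a monotonicity assumption on $f$.

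Very recently, Berestycki, Graham, Wei and Wu \cite{BGWW} considered bistable $f\in C^{1,\gamma}$ with nondegenerate zeros. They proved uniqueness of the positive bounded solution in Lipschitz epigraphs bounded from below. In uniformly $C^{1,1}$ epigraphs they proved uniqueness and strict stability of the solution that tends to $\mu$. Theorem \ref{main} contains the latter uniqueness statement. For $s=1$ see \cite{BCN,BG,BGW,Ji}, where ($f3$) or $f'(\mu)<0$ is assumed.

\subsection{Counterexamples}
One may ask whether ($f1$) alone gives uniqueness in every epigraph. This fails for two independent reasons. The first is the behaviour of $f$ at $0$: no fixed power $p>1$ can replace $1+2s/N$ in \eqref{fujita} in all dimensions.

\begin{theorem}\label{cone}
Let $p>1$ and $f(t)=\min\{|t|^p,1-t\}$. If $N$ is large, depending on $p$ and $s$, there is a cone $\Omega=\{x_N>-j|x'|\}$ in which \eqref{P} has a solution with supremum less than $1$, besides the one of Theorem \ref{main}.
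\end{theorem}

The second reason is geometric.

\begin{theorem}\label{smooth}
Let $N>1+2s$. There exist $\varphi\in C^\infty(\R^{N-1})$ and $\lambda>0$ such that, for $f(t)=\lambda\min\{t,1-t\}$, problem \eqref{P} has two distinct solutions with supremum $1$.
\end{theorem}

This last $f$ satisfies ($f1$)--($f3$). For $s=1$ and $N\ge3$, examples of non-uniqueness in epigraphs were found by Ji \cite{Ji}. They too use sub- and supersolutions built on a cylinder. We do not know whether ($F2$) is needed, nor the optimal exponent in \eqref{fujita}. Theorem \ref{smooth} leaves open the case $N=2$, $s\ge1/2$.

\subsection{Strategy of the proof}
Without ($f3$) we cannot slide one solution against another. Instead, we join the maximal solution to a function lying, in a large region, below any given solution. This is done by a family $U^\theta$ of solutions of obstacle problems, in which the obstacle is translated vertically. The family has length $R^8$, solves the equation in $\Omega\cap B_R$, and satisfies $0\le\pa_\theta U^\theta\le\pa_{x_N}U^\theta$.

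The quotient of these two derivatives solves an equation in which $f$ does not appear. The long-range interaction with the boundary gives a Hardy inequality for this quotient. Up to a harmless tail term, it forces a decay faster than any prescribed power of $R$, which beats the length of the family.

Several ingredients are classical. Quotients of solutions of the linearized equation come from \cite{BCN2}; see \cite{FS,HRSV} for nonlocal versions. The minimality of monotone solutions comes from \cite{AAC}; see also \cite{CEF}. Lemma \ref{holder} is modelled on the regularity theory for one-phase problems \cite{CRS}, Lemma \ref{raise} on \cite[Section I.2]{St}, and Lemma \ref{bump} on \cite{CS}. Section \ref{sec:small} uses the test function method of \cite{MP} and subsolutions in the style of \cite{GNW}.

\medskip
\noindent\textbf{Basic definitions and notations.}
Let $\cK(z)=c_{N,s}|z|^{-N-2s}$ be the kernel of $\Ds$, let $k(z):=(1+|z|)^{-N-2s}$, and let $X:=L^\infty(\R^N)\cap H^s_{\rm loc}(\R^N)$. We write $[u]:=u(x)-u(y)$ and
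\[
\langle u,\zeta\rangle:=\frac12\iint[u]\,[\zeta]\,\cK(x-y)\,dx\,dy .
\]
For $u\in X$, the inequality $\Ds u\le b$ in an open set $O$ means that $\langle u,\zeta\rangle\le\int b\zeta$ for all $0\le\zeta\in C_c^\infty(O)$. Pointwise inequalities hold almost everywhere.

A \emph{solution} of \eqref{P} is a function in $X$ that satisfies \eqref{P} in this weak sense. It is $C^1$ and classical in $\Omega$. Conversely, bounded continuous classical solutions, as used in \cite{DSV}, are solutions in our sense (test with cut-offs of $(u-\eps)^+$). Every compactly supported $\zeta\in X$ vanishing outside $\Omega$ is an admissible test function in $\Omega$: translate it upwards and mollify.

We set $Q_R:=\{|x'|<R,\ x_N<R\}$, and $\av_r(z)$ is the mean of $z$ over $B_r$.

\medskip
\noindent\textbf{Organization of the paper.}
Section \ref{sec:tools} collects comparison and minimality tools. Section \ref{sec:family} constructs the family $U^\theta$, and Section \ref{sec:decay} proves Theorem \ref{main}. Corollary \ref{cor} and Theorem \ref{cone} are proved in Section \ref{sec:small}, and Theorem \ref{smooth} in Section \ref{sec:smooth}.

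\section{Maximum principles and minimality properties}\label{sec:tools}

In Sections \ref{sec:tools}--\ref{sec:decay} we work under the assumptions of Theorem \ref{main}, with $\mu=1$ and $\varphi(0)=0$. Let $L$ be the Lipschitz constant of $f$, and set
\[
F(t):=\int_0^tf,\qquad G:=F(1)-F,\qquad d(x):=x_N-\varphi(x').
\]
By \eqref{osc}, $|d(x)-d(y)|\le K_0(1+|x-y|)$ for some $K_0\ge1$. Hence the set
\[
\cC:=\{\xi\in\R^N:\ d(x+\xi)\ge d(x)\text{ for all }x\}
\]
contains $\tau e_N$ for $\tau\ge0$, and every $\xi$ with $\xi_N\ge K_0(1+|\xi'|)$. Constants depend only on $N,s,f,K_0$ unless otherwise indicated.

We use three standard facts.

\smallskip
(T1) \emph{Kato's inequality.} Let $z\in X$. Suppose that $\langle z,\zeta\rangle\le\int b\zeta$ for all $0\le\zeta\in X$ that have compact support in $O$ and vanish on $\{z\le0\}$. Testing with $\zeta\min\{z^+/\eps,1\}$ and letting $\eps\to0$ gives
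\[
\Ds z^+\le(b-\cK*z^-)\one_{\{z>0\}}\quad\text{in }O .
\]
Similarly, the maximum of two subsolutions is a subsolution.

(T2) Let $H_\tau$ be the heat kernel of $\Ds$, so that $H_1$ is comparable to $k$. If $z\in X$, $a\in\R$ and $\Ds z\le az$ in $\R^N$, then $z\le e^{a\tau}H_\tau*z$ for all $\tau>0$. Indeed, the right side is non-decreasing in $\tau$.

(T3) Let $0\le z\in X$. If $\Ds z\le Lz$ in $B_{2\rho}(x_0)$, then $z\le C_\rho\,k*z$ in $B_\rho(x_0)$. If $\Ds z\ge-Lz$ in $B_{2\rho}(x_0)$, then $z\ge c_\rho\,k*z$ in $B_\rho(x_0)$. These are the two halves of the Harnack inequality \cite[Section 3.3]{FR}; the zero order term is absorbed on small balls.

\begin{lemma}\label{small}
Let $\gamma>0$, and let $z\in X$ satisfy $\Ds z^+\le(Lz^+-\gamma)\one_{\{z>0\}}$ in $\R^N$. If $H_1*z^+\le\gamma e^{-L}/(2L)$ in $\R^N$, then $z\le0$.
\end{lemma}

\begin{proof}
By (T2), $z^+\le\gamma/(2L)$. Thus $\Ds z^+\le-Lz^+$, and (T2) gives $z^+\le e^{-L\tau}\|z^+\|_\infty$ for every $\tau>0$.
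\end{proof}

Let $\cS$ be the class of $V\in X$ such that
\[
0\le V\le1,\qquad V=0\text{ outside }\Omega,\qquad \Ds V\le f(V)\text{ in }\R^N .
\]
By (T1) and $f(0)\ge0$, it contains $0$ and every solution $u\le1$ of \eqref{P}. If $V\in\cS$ and $\xi\in\cC$, then $V(\cdot-\xi)\in\cS$. The Caccioppoli inequality bounds $\cS$ in $H^s_{\rm loc}$, so $\cS$ is closed under increasing limits as well as under maxima. Therefore, for each measurable $g:\R^N\to[0,1]$, there is a largest element of $\cS$ below $g$. We call it $M[g]$.

Since $f(V)\le L(1-V)$, (T2) applied to $V-1$ gives
\begin{equation}\label{upper}
1-V\ge e^{-L}H_1*(1-V)\ge c\,(1+|d|)^{-2s}\qquad\text{for all }V\in\cS .
\end{equation}
We fix $t_*\in[1/2,1)$ such that $V<t_*$ in $\{d\le1\}$ for all $V\in\cS$. If $s\ge1/2$, we also require that $f\ge0$ in $[t_*,1]$.

For compactly supported $\zeta\in X$ we define the energy difference
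\[
\cE(U+\zeta)-\cE(U):=\langle U,\zeta\rangle+\tfrac12\langle\zeta,\zeta\rangle-\int\big(F(U+\zeta)-F(U)\big),
\]
and $\cE'(U)\zeta:=\langle U,\zeta\rangle-\int f(U)\zeta$. To localize the energy we use
\begin{equation}\label{ims}
[z\cos\vartheta]^2\le[z]^2+|z(x)z(y)|\,[\vartheta]^2 ,
\end{equation}
which follows from $[z\cos\vartheta]^2+[z\sin\vartheta]^2=[z]^2+2z(x)z(y)(1-\cos[\vartheta])$.

\begin{lemma}\label{raise}
Let $U$ be a subsolution in $\R^N$, and let $\zeta\in X$ have compact support, with $0\le U\le U+\zeta\le1$. Then there is a subsolution $\psi$ in $\R^N$ with $U\le\psi\le U+\zeta$ and $\cE(\psi)\le\cE(U+\zeta)$.

Consequently, if $U=M[g]$, $\zeta=0$ outside $\Omega$ and $U+\zeta\le g$, then $\cE(U+\zeta)\ge\cE(U)$. In particular, $M[g]$ solves the equation in each open subset of $\Omega$ where $g-M[g]$ is locally bounded away from zero.
\end{lemma}

\begin{proof}
Let $\psi$ minimize $\cE$ between $U$ and $U+\zeta$. Given $0\le\eta\in C_c^\infty(\R^N)$, set $\eta_\eps:=(\eps\eta-\psi+U)^+$, so that $0\le\eta_\eps\le\eps\eta$. The function $\psi-\eps\eta+\eta_\eps$ is admissible, and $\cE'(U)\eta_\eps\le0$. Hence
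\[
\eps\,\cE'(\psi)\eta\le\big(\cE'(\psi)-\cE'(U)\big)\eta_\eps\le\eps\langle\eta,\eta_\eps\rangle+L\eps^2\int\eta^2=O(\eps^2),
\]
and $\psi$ is a subsolution. If $U=M[g]$, maximality forces $\psi=U$.
\end{proof}

\begin{lemma}\label{lower}
Let $U\in\cS$ be non-decreasing in $x_N$ and continuous in $\Omega\cap Q_R$. Let $\psi\in X$ satisfy $\psi\le U$, with $U-\psi$ compactly supported in $Q_R$ and $\psi\ge t_*$ on $\{\psi\ne U\}$. Then $\cE(\psi)\ge\cE(U)$.
\end{lemma}

\begin{proof}
For small $\delta>0$ let $U_j:=U(\cdot-j\delta e_N)$, $\psi_j:=\max\{\psi,U_j\}$ and $\zeta_j:=\psi_j-\psi_{j+1}\ge0$. Then $\psi_0=U$, and $\psi_j=\psi$ for large $j$. The function $\psi_j-U_j\ge0$ vanishes on $\{\zeta_j>0\}$, so $\cE'(\psi_j)\zeta_j\le\cE'(U_j)\zeta_j\le0$. Thus $\cE(\psi_{j+1})-\cE(\psi_j)\ge-\frac L2\int\zeta_j^2$. Since $\sum_j\zeta_j\le1$,
\[
\cE(\psi)-\cE(U)\ge-\frac L2\int_{\{\psi\ne U\}}\max_j\zeta_j .
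\]
If $\zeta_j(x)>0$, then $U_j(x)>t_*$, so $d(x-j\delta e_N)>1$. Also $\zeta_j\le U_j-U_{j+1}$. By the continuity of $U$, we get $\max_j\zeta_j\to0$ pointwise as $\delta\to0$, and dominated convergence concludes the proof.
\end{proof}

\begin{lemma}\label{bump}
Let $0<a<b\le1$, suppose that $\gamma:=F(b)-\max_{[0,a]}F>0$, and let $r:=C_0(1+\gamma^{-1/s})$ with $C_0$ large. There is a subsolution $\psi$ in $\R^N$, vanishing outside $B_r$, with $0\le\psi\le b$ and $\|\psi\|_\infty>a$.

Moreover, $w\ge a$ in $\{d\ge Cr\}$ if $w=M[g]$ with $g\ge b$, or if $w$ is a solution of \eqref{P} with $\sup w=1$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{raise} with $U=0$ and $\zeta=b\min\{1,(r-|x|)^+\}$. As $\langle\zeta,\zeta\rangle\le Cr^{N-s}$, we obtain $\int_{B_r}(F(b)-F(\psi))\le Cr^{N-s}$. For large $C_0$ this excludes $\psi\le a$.

For $y$ in the connected set $Y:=\{d>K_0(2+r)\}$ we have $\psi(\cdot-y)\in\cS$. It suffices to prove that $z_y:=\psi(\cdot-y)-w\le0$ for all $y\in Y$. For $w=M[g]$ this holds by maximality.

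Let $w$ be a solution with $\sup w=1$, and let $w(y_n)\to1$. By \eqref{upper}, $d(y_n)\to+\infty$ and $w(\cdot+y_n)\to1$ in $L^1_{\rm loc}$, hence locally uniformly by interior estimates. Also $\|\psi\|_\infty<1$ by \eqref{upper}. So $z_{y_n}\le0$ for large $n$.

Next, $z_y^-=w$ outside $B_r(y)$. By (T1), $z_y$ satisfies the differential inequality of Lemma \ref{small} with a positive constant that is locally uniform in $y$. Translations of $\psi$ are continuous in $L^1$, so Lemma \ref{small} shows that $\{y\in Y:z_y\le0\}$ is open. This set is also closed, hence it equals $Y$.
\end{proof}

\section{A family of obstacle problems}\label{sec:family}

Let $v:=M[1]$. By \eqref{upper} and Lemma \ref{raise}, $v$ solves the equation in $\Omega$. By Lemma \ref{bump}, $v\to1$ uniformly as $d\to+\infty$. Maximality gives
\begin{equation}\label{mono}
v(\cdot-\xi)\le v\qquad\text{for all }\xi\in\cC .
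\end{equation}
We first find a level that $v$ does not reach in $Q_R$, and below which $G$ is not too small.

\begin{lemma}\label{level}
For large $R$ there are $t=t(R)$ and $\eps_R=cR^{-3s}$ such that $t(R)\to1$ as $R\to+\infty$, $t+\eps_R<1$, and
\[
v\le t-\eps_R\ \text{ in }Q_R,\qquad G\ge R^{-6s}/4\ \text{ in }[0,t+\eps_R].
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be the first point of $[0,1]$ where $G=R^{-6s}$. Then $\sigma\to1$. As $G\ge0$ and $f$ is Lipschitz with $f(1)=0$, we have $(f^+)^2\le2LG$. So $\sqrt G$ decreases at a bounded rate, and $G\ge R^{-6s}/4$ in $[0,\sigma+3\eps_R]$ if $c$ is small. We set $t:=\sigma+2\eps_R$. It remains to show that $z:=(v-\sigma)^+\le CR^{-4s}$ in $Q_R$.

For $r\ge R$, take $\vartheta$ with values in $[0,\pi/2]$, equal to $\pi/2$ in $B_r$ and to $0$ outside $B_{2r}$. If $s\ge1/2$ we require $|\nabla\vartheta|\le C/r$. If $s<1/2$ we take $\vartheta=\frac\pi2\one_{B_\rho}\in X$, with $\rho\in(r,2r)$.

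Let $\psi:=v-(1-\cos\vartheta)z$. Where $\psi\ne v$ we have $\psi\ge\sigma$ and
\[
F(v)-F(\psi)\le G(\psi)\le G(\sigma).
\]
The last inequality follows from ($F2$) if $s\ge1/2$, and from $\psi=\sigma$ if $s<1/2$. Since $\psi-\sigma=z\cos\vartheta-(\sigma-v)^+$, Lemma \ref{lower} and \eqref{ims} yield
\[
\iint(1-\cos\vartheta(x))\,z(x)\,(\sigma-v(y))^+\,\cK(x-y)\le\frac14\iint z(x)z(y)[\vartheta]^2\cK(x-y)+Cr^NG(\sigma).
\]
The left side is at least $cr^{-2s}\int_{B_r}z$, because $v=0$ outside $\Omega$. As $z\le1-\sigma$, the double integral on the right is at most $C(1-\sigma)r^{-2s}\int_{B_{2r}}z$. When $s<1/2$, this bound holds after averaging in $\rho$. Hence, for large $R$,
\[
\av_r(z)\le\tfrac18\av_{2r}(z)+Cr^{2s}G(\sigma)\qquad\text{for all }r\ge R .
\]
Iterating, $\av_r(z)\le Cr^{2s}G(\sigma)$. Finally, $B_R(ARe_N)-Q_R\subset\cC$ for a large constant $A$. So \eqref{mono} gives $z\le C\av_{(A+1)R}(z)\le CR^{-4s}$ in $Q_R$.
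\end{proof}

For large $R$ we now define
\[
D:=R^8,\qquad g:=\begin{cases}t(R)&\text{in }\{d<D\},\\1&\text{in }\{d\ge D\},\end{cases}\qquad U^\theta:=M[g(\cdot+\theta e_N)]\quad\text{for }\theta\in[0,D].
\]

\begin{lemma}\label{family}
The following properties hold.
\begin{itemize}
\item[(a)] $U^D=v$, $U^\theta(\cdot-\xi)\le U^\theta$ for $\xi\in\cC$, and $U^\theta\le U^{\theta+\delta}\le U^\theta(\cdot+\delta e_N)$ for $0<\delta\le D-\theta$.
\item[(b)] $U^\theta$ solves the equation in $\Omega\cap Q_R$.
\item[(c)] For each $a<1$ there are $d_a$ and $R_a$ such that $U^\theta\ge a$ in $\{d\ge d_a\}$ for all $R\ge R_a$ and all $\theta$.
\item[(d)] If $w$ is a solution of \eqref{P} with $\sup w=1$, then $U^0\le w$ in $\{d\le D/4\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from maximality. For instance, $U^{\theta+\delta}(\cdot-\delta e_N)$ belongs to $\cS$ and lies below $g(\cdot+\theta e_N)$. Part (b) follows from $U^\theta\le v$ and Lemmas \ref{level} and \ref{raise}. For (c), use Lemma \ref{bump} with a fixed $b<1$ such that $F(b)>\max_{[0,a]}F$, and recall that $t(R)\to1$.

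We prove (d). Lemma \ref{bump}, with $a=t+\eps_R$ and $b=1$, gives $w\ge t+\eps_R$ in $\{d\ge D_1\}$, where $D_1=CR^6$. Mollifying $\one_{\{d>D/2\}}$ at scale $cD$, we get a function $0\le\chi\le1$ with
\[
\chi=0\text{ in }\{d\le D/4\},\qquad\chi=1\text{ in }\{d\ge D\},\qquad|\Ds\chi|\le CR^{-16s}.
\]
For $\tau\ge0$ let $z_\tau:=U^0(\cdot-\tau e_N)-w-\chi$. Then $z_\tau\le-\eps_R$ in $\{D_1\le d<D\}$, and $z_\tau$ can be positive only in $\{0<d<D_1\}$. In the latter set $\chi=0$ and
\[
\cK*z_\tau^-\ge c\,\eps_RD_1^{-2s}\ge cR^{-15s}.
\]
By (T1), for large $R$ the differential inequality of Lemma \ref{small} holds for $z_\tau$, with $\gamma=cR^{-15s}$ independent of $\tau$.

Clearly $z_\tau\le0$ for $\tau\ge D_1$. If $z_{\tau+\delta}\le0$, then $z_\tau^+\le U^0(\cdot-\tau e_N)-U^0(\cdot-(\tau+\delta)e_N)$. This function has integral at most $\delta$ on vertical lines, so $H_1*z_\tau^+\le C\delta$. Lemma \ref{small} therefore lets us decrease $\tau$ by steps of fixed size, until we reach $z_0\le0$.
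\end{proof}

From now on, $\beta:=s$ if $s\ge1/2$, and $\beta:=0$ if $s<1/2$. In both cases $\alpha:=1-2s+\beta>0$.

\begin{lemma}\label{holder}
There are $d_0\ge1$ and $C$, independent of $\theta$ and of large $R$, such that $U^\theta\ge1/2$ in $\{d\ge d_0\}$ and
\[
\osc_{B_\ell(x_0)}U^\theta\le C\Big(\frac{\ell}{d(x_0)}\Big)^\beta\qquad\text{for all }\ell>0\text{ and }x_0\in B_{R/2}\text{ with }d(x_0)\ge d_0 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{family}(c) we only need to treat $s\ge1/2$. Write $U=U^\theta$. We can choose $A$ large, then $c$ small, then $d_0$ large, so that $\rho:=c\,d(x_0)$ and $y_0:=x_0-A\rho e_N$ satisfy
\[
B_{4\rho}(x_0)-B_\rho(y_0)\subset\cC,\qquad B_{2A\rho}(x_0)\subset\Omega\cap B_R,\qquad t_*\le U\le t\ \text{ in }B_{2A\rho}(x_0).
\]
Recall that $F$ is non-decreasing in $[t_*,1]$.

\smallskip
\emph{Step 1) The potential is small.} Let $\vartheta$ be a cut-off function equal to $\pi/2$ in $B_\rho(y_0)$ and supported in $B_{2\rho}(y_0)$. By Lemma \ref{raise} we may compare $U$ with $t-(t-U)\cos\vartheta$. Using \eqref{ims}, we find $\int_{B_\rho(y_0)}(F(t)-F(U))\le C\rho^{N-2s}$. By Lemma \ref{family}(a), the number $m:=\inf_{B_{4\rho}(x_0)}U$ then satisfies
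\begin{equation}\label{pot}
F(t)-F(m)\le C\rho^{-2s}.
\end{equation}

\emph{Step 2) A Morrey bound for $f(U)$.} Let $y\in B_\rho(x_0)$ and $\ell\le\rho$. Let $\zeta$ be a cut-off function equal to $1$ in $B_\ell(y)$ and supported in $B_{2\ell}(y)$. Set $a:=(\ell/\rho)^s$ and $Y:=U-a\zeta$. We can write $(m-Y)^+=q+q'$, with $q$ supported in $B_{2\ell}(y)$ and $q'=0$ in $B_{4\rho}(x_0)$. Since $Y-m=(Y-m)^+-q-q'$,
\[
\langle Y,q\rangle+\tfrac12\langle q,q\rangle\le-\langle q',q\rangle\le C\rho^{-2s}\ell^N .
\]
The function $\psi:=Y+q$ equals $U$ outside $B_{2\ell}(y)$, and $m\le\psi\le U$ inside. By Lemma \ref{lower}, the equation for $U$ and \eqref{pot},
\[
0\le\cE(\psi)-\cE(U)\le-a\int f(U)\zeta+Ca^2\ell^{N-2s}+C\rho^{-2s}\ell^N .
\]
Hence $\int_{B_\ell(y)}f(U)\le C\ell^{N-s}\rho^{-s}$.

\smallskip
\emph{Step 3) Conclusion.} By Step 2 and a dyadic decomposition of the kernel $|x|^{2s-N}$, the Riesz potential of order $2s$ of $f(U)\one_{B_\rho(x_0)}\ge0$ is bounded by $C$, and its $C^s$ seminorm is at most $C\rho^{-s}$. The difference between $U$ and this potential is bounded by $C$ and $s$-harmonic in $B_\rho(x_0)$. Interior estimates give the claim for $\ell\le\rho/2$. For larger $\ell$ the claim is trivial.
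\end{proof}

\section{Decay for the linearized equation and uniqueness}\label{sec:decay}

For a bounded function $z\ge0$ let
\[
S_r(z):=r^{2s}\int_{\R^N}\frac{z(y)}{(r+|y|)^{N+2s}}\,dy .
\]
Note that $S_{Ar}\le A^{2s}S_r$ for $A\ge1$. The core of the paper is the next estimate.

\begin{proposition}\label{key}
For every $\eps>0$ there is $r_\eps$ such that, for each $r\ge r_\eps$ and all sufficiently large $R$,
\[
\av_r(v-U^0)\le\eps\,S_r(v-U^0)+C_r/R .
\]
\end{proposition}

Fix $R$ and $\theta\in[0,D)$, and write $U=U^\theta$. For small $\delta\in(0,1)$ set
\[
W:=\frac{U^{\theta+\delta}-U}{\delta},\qquad Z:=\frac{U(\cdot+\delta e_N)-U}{\delta},\qquad h:=\frac WZ\quad(h:=0\text{ where }Z=0).
\]
Below, $o(1)$ denotes quantities that tend to zero as $\delta\to0$, with $R$ and $\theta$ fixed. Let $\Sigma:=\{-1<d<d_0\}$. By Lemmas \ref{family} and \ref{holder}, $Z=0$ in $\{d\le-1\}$ and
\begin{equation}\label{Z}
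0\le h\le1,\qquad\frac12\le\int_\R Z\one_\Sigma\,dx_N\le\int_\R Z\,dx_N\le1,\qquad k*Z\le C .
\end{equation}
Let $c_1,c_2\in[-L,L]$ be the difference quotients defined by
\[
\delta c_1W=f(U+\delta W)-f(U),\qquad\delta c_2Z=f(U+\delta Z)-f(U).
\]
Then $\Ds W=c_1W$ and $\Ds Z=c_2Z$ in $\Omega\cap B_{R-1}$. Since $W\ge0$ vanishes outside $\Omega$, (T1) and (T3) give
\begin{equation}\label{W}
\Ds W\le c_1W\ \text{ in }B_{R-1},\qquad W\le C\,k*W\le C\ \text{ in }B_{R-2}.
\end{equation}
Moreover,
\begin{equation}\label{mismatch}
\int_{B_{R-2}}|c_1-c_2|\,W=o(1).
\end{equation}
Indeed, $U$ is $C^1$ in $\Omega\cap B_R$. Where $\pa_{x_N}U=0$, we have $W\le Z\to0$. At almost every point where $\pa_{x_N}U>0$, the function $f$ is differentiable at $U(x)$, so $(c_1-c_2)W\to0$. Dominated convergence gives \eqref{mismatch}.

With $\kappa:=(1+|d|)^{-1-2s}$, we define
\[
I(r):=\int_{B_r}\kappa h^2Z,\qquad J(r):=\iint_{B_r\times B_r}[h]^2Z(x)Z(y)\,\cK(x-y)\,dx\,dy .
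\]

\subsection{A Hardy inequality}

\begin{lemma}\label{hardy}
There are constants $A,r_0\ge1$ such that, for $r_0\le r\le R/(2A)$,
\[
I(r)\le CJ(Ar)+Cr^{N-2s}S_r(W)^2+o(1).
\]
\end{lemma}

\begin{proof}
The distribution $\nu:=f(U)-\Ds U$ is a non-negative measure, and it vanishes in $\Omega\cap B_R$. In $\{d<0\}$ it has density $f(0)+\cK*U$, which is at least $c(1+|d|)^{-2s}$.

Let $x\in\Sigma\cap B_{Ar/2}$. By \eqref{osc}, we can choose $0\le\zeta\in C_c^\infty(B_C(x))$, the translate by $x$ of a fixed function, with two properties: $\pa_{x_N}\zeta\ge0$ in $\{d\le0\}$, and $\pa_{x_N}\zeta\ge1$ in a ball of radius $2$ contained in $\{d<0\}$. Then
\[
\langle Z,\zeta\rangle-\int c_2Z\zeta=\int\frac{\zeta-\zeta(\cdot-\delta e_N)}{\delta}\,d\nu\ge c .
\]
On the other hand, $\langle W,\zeta\rangle-\int c_1W\zeta\le0$ by \eqref{W}. We multiply the first inequality by $h(x)$, subtract the second, and use \eqref{mismatch}:
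\[
c\,h(x)\le\int\big(h(x)-h(y)\big)Z(y)\,\big(\Ds\zeta-c_2\zeta\big)(y)\,dy+o(1).
\]
The last factor is bounded in absolute value by $Ck(x-y)$, and it is negative outside $B_{Ar}$. So the integral over $\R^N\setminus B_{Ar}$ is at most $Cr^{-2s}S_r(W)$. By the Cauchy--Schwarz inequality and \eqref{Z},
\[
h(x)^2\le C\int_{B_{Ar}}[h]^2Z(y)k(x-y)\,dy+Cr^{-4s}S_r(W)^2+o(1),
\]
uniformly in $x$. Integrating against $Z(x)\,dx$, we get
\begin{equation}\label{strip}
\int_{\Sigma\cap B_{Ar/2}}h^2Z\le CJ(Ar)+Cr^{N-1-4s}S_r(W)^2+o(1).
\end{equation}

Now let $x\in B_r$ with $d(x)\ge d_0$, and let $\Sigma_x:=\{y\in\Sigma:|y'-x'|\le d(x)\}$. If $A$ is large, then $\Sigma_x\subset B_{Ar/2}$. We have $|x-y|\le Cd(x)$ on $\Sigma_x$, and $\int_{\Sigma_x}Z\ge c\,d(x)^{N-1}$ by \eqref{Z}. Therefore
\[
\kappa(x)h(x)^2\le C\int_{\Sigma_x}h(x)^2Z(y)k(x-y)\,dy\le C\int_{\Sigma\cap B_{Ar/2}}\big([h]^2+h(y)^2\big)Z(y)k(x-y)\,dy .
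\]
We integrate against $Z(x)\,dx$, and conclude by $k*Z\le C$ and \eqref{strip}.
\end{proof}

\subsection{A Caccioppoli inequality}

\begin{lemma}\label{cacc}
For $\eps\in(0,1)$ and $1\le r\le R/8$,
\[
J(r)\le C(\eps^\alpha+r^{-2})\,I(4r)+C_\eps r^{N-2s}S_r(W)^2+o(1).
\]
\end{lemma}

\begin{proof}
Let $\eta$ be a cut-off function equal to $1$ in $B_r$ and supported in $B_{2r}$. The map $(a,b)\mapsto a^2/b$ is Lipschitz on $\{0\le a\le b\}$, so $hW\in X$. We test the equation for $W$ with $\eta^2W$ and the one for $Z$ with $\eta^2hW$, and subtract. The identity
\[
[W][\eta^2W]-[Z][\eta^2hW]=Z(x)Z(y)[\eta h]^2-W(x)W(y)[\eta]^2,
\]
together with \eqref{W} and \eqref{mismatch}, gives
\[
J(r)\le\iint W(x)W(y)[\eta]^2\cK(x-y)\,dx\,dy+o(1).
\]
The pairs with a point outside $B_{3r}$, or with $|x-y|>\eps r$, contribute at most $C_\eps r^{N-2s}S_r(W)^2$. For the other pairs we use $[\eta]^2\cK(x-y)\le Cr^{-2}|x-y|^{2-N-2s}$, and distinguish two cases.

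\smallskip
\emph{Case 1) $|x-y|\le1$ and $\min\{d(x),d(y)\}<d_0$.} These pairs contribute at most $Cr^{-2}\int_{B_{3r}\cap\Sigma'}W^2$, where $\Sigma':=\{0<d<d_0+2K_0\}$. By \eqref{W} and \eqref{Z}, for $x\in B_{3r}$,
\[
W(x)^2\le C\int_{B_{4r}}h(y)^2Z(y)k(x-y)\,dy+Cr^{-4s}S_r(W)^2 .
\]
Since $k*\one_{\Sigma'}\le C\kappa$, the contribution is at most $Cr^{-2}I(4r)+Cr^{N-2s}S_r(W)^2$.

\smallskip
\emph{Case 2) The remaining pairs.} We claim that, for $x\in B_{3r}$ with $d(x)>-1$,
\begin{equation}\label{mass}
\int_{B_\ell(x)}Z\le C\ell^{N-1+\beta}(1+|d(x)|)^{-\beta},
\end{equation}
for all $\ell>0$ if $d(x)\ge d_0$, and for $\ell\ge1$ otherwise. In the latter case this follows from \eqref{Z}. In the former it follows from Lemma \ref{holder}: integrate along vertical lines if $\ell\ge\delta$, and use $Z\le\delta^{-1}\osc_{B_{2\delta}(x)}U$ in $B_\ell(x)$ if $\ell<\delta$.

Summing \eqref{mass} over dyadic annuli, and integrating only over those $y$ for which $(x,y)$ falls in Case 2, we get
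\[
r^{-2}\int|x-y|^{2-N-2s}Z(y)\,dy\le Cr^{-2}(\eps r)^\alpha(1+|d(x)|)^{-\beta}\le C\eps^\alpha\kappa(x),
\]
because $1+|d(x)|\le Cr$. Now $2W(x)W(y)\le(h(x)^2+h(y)^2)Z(x)Z(y)$. By symmetry, these pairs contribute at most $C\eps^\alpha I(3r)$.
\end{proof}

\subsection{Uniqueness and monotonicity}

\begin{proof}[Proof of Proposition \ref{key}]
Let $A_1:=4A$. We combine Lemmas \ref{hardy} and \ref{cacc}, fixing a small value of the parameter in the latter. This gives a constant $r_1$ such that
\[
I(r)\le A_1^{-N-17}I(A_1r)+Cr^{N-2s}S_r(W)^2+o(1)\qquad\text{for }r_1\le r\le R/(2A_1).
\]
We iterate until the radius exceeds $R/(2A_1)$. Using $S_{A_1r}\le A_1^{2s}S_r$ and $I(R)\le CR^{N-1}$, we obtain
\[
I(r)\le Cr^{N-2s}S_r(W)^2+C_rR^{-18}+o(1),
\]
with $C$ independent of $r$.

By Lemma \ref{family}(c), for $a<1$ and $R\ge R_a$, the integral of $Z$ over $\{d\ge d_a\}$ along each vertical line is at most $1-a$. Hence
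\[
\int_{B_r}\frac Z\kappa\le Cr^{N+2s}\Big(1-a+\Big(\frac{1+d_a}{r}\Big)^{1+2s}\Big).
\]
Moreover $(\int_{B_r}W)^2\le I(r)\int_{B_r}Z/\kappa$. Choosing $a$ close to $1$ and then $r_\eps$ large, we find that, for $r\ge r_\eps$ and large $R$,
\[
\av_r(W)\le\eps S_r(W)+C_rR^{-9}+o(1).
\]
Here $\av_r(W)$ and $S_r(W)$ are the difference quotients of $\theta\mapsto\av_r(U^\theta)$ and $\theta\mapsto S_r(U^\theta)$. Both functions are Lipschitz by \eqref{Z}. We let $\delta\to0$ and integrate over $\theta\in(0,R^8)$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
Let $w$ be a solution with $\sup w=1$, so that $w\le v$. Along a sequence $R\to+\infty$, the functions $v-U^0$ converge weakly-$*$ in $L^\infty$ to some $Y$. By Lemma \ref{family}(d), $0\le v-w\le Y\le1$. Proposition \ref{key} gives
\[
\av_r(Y)\le\eps S_r(Y)\le C\eps\sup_{r'\ge r}\av_{r'}(Y)\qquad\text{for all }r\ge r_\eps .
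\]
Choosing $C\eps=1/2$ and taking the supremum over $r\ge r_\eps$, we get $Y=0$. Thus $w=v$.

We already know that $v$ satisfies ($i$) and ($ii$). The quotients $Z=(v(\cdot+\delta e_N)-v)/\delta\ge0$ satisfy $\Ds Z\ge-LZ$ in $\Omega$, and also the bounds on $Z$ in \eqref{Z}. By (T3) they are bounded away from zero locally in $\Omega$, uniformly in $\delta$. So $\pa_{x_N}v>0$, and in particular $v>0$, in $\Omega$.

Finally, if $\varphi$ has Lipschitz constant $K$, then all positive multiples of $(a,K|a|)$ lie in $\cC$. By \eqref{mono}, $\pa_{x_N}v+a\cdot\nabla_{x'}v\ge(1-K|a|)\pa_{x_N}v$, which completes ($iii$).
\end{proof}

\section{Solutions with supremum less than $\mu$}\label{sec:small}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\mu=1$, and let $u$ be a bounded solution. By (T1) and (T2), $z:=(u-1)^+$ satisfies $z\le H_\tau*z$. The function $z$ vanishes in a cone. Letting $\tau\to+\infty$ gives $\sup z\le(1-c)\sup z$, so $u\le1$.

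Suppose that $\sup u<1$. Then $f(u)\ge cu^p$, with $p=1+2s/N$ and $c$ depending on $u$. Let $p'=1+N/(2s)$ be the conjugate exponent. For a large constant $A$ and $r\ge1$, let $\eta$ be a cut-off function for the ball $B:=B_r(Are_N)\subset\Omega\setminus B_r$. By convexity, $\Ds\eta^{p'}\le Cr^{-2s}\eta^{p'-1}$ in $\R^N$. Also $\Ds\eta^{p'}\le-cr^{-2s}$ in $B_r$. Testing the equation with $\eta^{p'}$ and using Young's inequality, we get
\[
c\int u^p\eta^{p'}+cr^{-2s}\int_{B_r}u\le Cr^{-2s}\int u\,\eta^{p'-1}\le c\int u^p\eta^{p'}+Cr^{-2s}.
\]
Hence $u\in L^1(\R^N)$. The first inequality then gives $\int_{B_r}u\le C\int_Bu\to0$ as $r\to+\infty$, a contradiction. So $\sup u=1$, and Theorem \ref{main} applies.
\end{proof}

Both counterexamples use the method of sub- and supersolutions, in the following form, valid in any continuous epigraph. If $0\not\equiv V\in\cS$, and $\bar u\in X$ is a supersolution in $\Omega$ with $V\le\bar u\le1$, then monotone iteration produces a solution of \eqref{P} between $V$ and $\bar u$. Its positivity follows from (T3).

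\begin{proof}[Proof of Theorem \ref{cone}]
Let $m:=2s/(p-1)$, $m_*:=(N-2s)/2$ and $\gamma(x):=\Gamma(x+s)/\Gamma(x)$. The function $\gamma$ is increasing, and $\gamma(x)\sim x^s$ at infinity. For a spherical harmonic $Y$ of degree $i$, the Fourier transform gives
\[
\Ds(|x|^{-m}Y)=\lambda_i|x|^{-m-2s}Y,\qquad\lambda_i=4^s\gamma\big(\tfrac{m+i}2\big)\gamma\big(\tfrac{N-m-2s+i}2\big).
\]
Likewise $\Ds|x|^{-m_*}=\Lambda|x|^{-m_*-2s}$, with $\Lambda=4^s\gamma(m_*/2)^2$. Since $p\gamma(m/2)=\gamma(m/2+1)$, for large $N$ we have
\begin{equation}\label{gap}
m<m_*,\qquad\lambda_0<\lambda_1<p\lambda_0<\lambda_2<\lambda_3<\dots,\qquad p\lambda_0<\Lambda .
\end{equation}

By scaling, the Green operator of $\Omega_j:=\{x_N>-j|x'|\}$ maps $|x|^{-m-2s}a(x/|x|)$ to $|x|^{-m}(T_ja)(x/|x|)$, where $T_j$ is a positive integral operator on the unit sphere. A half-line is polar for $N\ge3$. So the kernels of $T_j$ increase to the kernel of the operator $T$ associated with $\R^N$, which is bounded by $C|\omega-\omega'|^{2s+1-N}$. Thus all these operators are compact in $L^2$. Moreover $T$ maps $L^q$ to $L^\infty$ for large $q$, and $L^{q}$ to $L^2$ for some $q<2$. Its eigenvalues are $1/\lambda_i$.

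Let $a_0:=\lambda_0^{1/(p-1)}$. Let $n\ge0$ be a bounded Lipschitz $C^1$ function with $n(t)=t^p$ in $[0,2a_0]$. The map $a\mapsto Tn(a)$ is differentiable in $L^2$ at its fixed point $a_0$. Its derivative $p\lambda_0T$ does not have the eigenvalue $1$, by \eqref{gap}. Also
\[
0\le(T-T_j)n(a)\le\|n\|_\infty(T-T_j)1\to0\quad\text{in }L^2 .
\]
By the Leray--Schauder degree, for large $j$ there are fixed points $a_j=T_jn(a_j)$, with $a_j\to a_0$ in $L^2$. Then $0\le a_j\le Tn(a_j)$, and $Tn(a_j)\to a_0$ uniformly. We fix a large $j$ and take $\Omega=\Omega_j$. The function $S:=|x|^{-m}a_j(x/|x|)$ vanishes outside $\Omega$, and in $\Omega$ it satisfies
\[
S>0,\qquad\Ds S=S^p,\qquad pS^{p-1}\le\Lambda|x|^{-2s}.
\]

Let $V:=(S-A|x|^{-m_*})^+$. Since $m<m_*$, this function vanishes near $0$, is not identically zero, and is at most $1/2$ for large $A$. By (T1) and convexity,
\[
\Ds V\le\big(S^p-pS^{p-1}A|x|^{-m_*}\big)\one_{\{V>0\}}\le V^p=f(V).
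\]
Also, $\min\{S,1\}$ is a supersolution in $\Omega$. We obtain a solution $u\le\min\{S,1\}$, which tends to $0$ at infinity. By Theorem \ref{main}, $\sup u<1$.
\end{proof}

\section{Non-uniqueness in a smooth epigraph}\label{sec:smooth}

\begin{proof}[Proof of Theorem \ref{smooth}]
Let $n:=N-1>2s$, and let $\omega\subset\R^n$ be the union of the balls $B'_{1/4}(i)$, $i\in\Z^n$. Let $\lambda>0$ and $\Phi$ be the principal periodic Dirichlet eigenvalue and eigenfunction of $\omega$. Thus $\Phi$ is continuous and $\Z^n$-periodic, $\Ds\Phi=\lambda\Phi>0$ in $\omega$, and $\Phi=0$ outside $\omega$. We normalize $\max\Phi=1/2$, and also view $\Phi$ as a function on $\R^N$.

\smallskip
\emph{Step 1) An inequality in $\R^n$.} Let $\phi\in H^s(\R^n)$ have compact support and vanish outside $\omega$. Set $\phi_i:=\int_{B'_{1/4}(i)}\phi$. The ground state representation in $\R^n$ and Jensen's inequality give
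\[
\mathcal Q(\phi):=\langle\phi,\phi\rangle-\lambda\int\phi^2=\frac12\iint_{\omega\times\omega}\Phi(x)\Phi(y)\Big[\frac\phi\Phi\Big]^2\cK(x-y)\ge c\sum_{i\ne l}\frac{(\phi_i-\phi_l)^2}{|i-l|^{n+2s}} .
\]
By Parseval's identity, the last sum controls $\int_{[-\pi,\pi]^n}|\xi|^{2s}\,|\sum_i\phi_ie^{\mathrm{i}\,i\cdot\xi}|^2\,d\xi$. As $|\xi|^{-2s}$ is integrable on this cube, we obtain
\begin{equation}\label{transient}
\sup_i\phi_i^2\le C\mathcal Q(\phi).
\end{equation}

\emph{Step 2) A supersolution that is large for large $|x_N|$.} The same representation in $\R^N$ shows that the first Dirichlet eigenvalue of $O_j:=(\omega\times\R)\cap B_j$ exceeds $\lambda$. Let $q:=(1+|x|^2)^{-(N+2s)/2}$, and recall that $|\Ds q|\le Cq$. Let $q_j$ solve
\[
\Ds q_j-\lambda q_j=q\ \text{ in }O_j,\qquad q_j=0\ \text{ outside }O_j .
\]
The functions $q_j$ are bounded, non-negative and increasing in $j$. For a fixed large $C_1$, the functions $\tilde q_j:=q+C_1q_j$ satisfy $\Ds\tilde q_j\ge\lambda\tilde q_j$ in $O_j$.

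By (T1), $\Ds q_j\le\lambda q_j+q$ in $\R^N$. So $\phi:=\int q_j\,dx_N$ satisfies $\Ds\phi\le\lambda\phi+\sigma$ in $\R^n$, where $\sigma:=\int q\,dx_N=C(1+|x'|^2)^{-(n+2s)/2}$. Testing with $\phi$ and using \eqref{transient}, we get $\mathcal Q(\phi)\le C\sup_i\phi_i\le C\mathcal Q(\phi)^{1/2}$. Hence $\sup_i\phi_i\le C$ uniformly in $j$, and $\tilde q:=\lim_j\tilde q_j$ is integrable in $B'_{1/4}\times\R$.

We can therefore choose a continuous $b\ge1$, with $b(\tau)\to+\infty$ as $|\tau|\to+\infty$, such that
\[
P(x):=\int_\R\tilde q(x-\tau e_N)\,b(\tau)\,d\tau
\]
is integrable in $B_{1/4}$. Since $\tilde q\ge q$, we have $P\ge\sigma(x')$, and $P\to+\infty$ as $|x_N|\to+\infty$, locally uniformly in $x'$. Moreover, $P$ is the increasing limit of $P_j:=\int_{|\tau|<j/2}\tilde q_j(\cdot-\tau e_N)b(\tau)\,d\tau\in X$, and $\Ds P_j\ge\lambda P_j$ in $O_{j/2}$.

\smallskip
\emph{Step 3) The domain and the two solutions.} Fix $\eps>0$ with $2\eps\int_{B_{1/4}}P<\int_{B_{1/4}}\Phi$. Set
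\[
V:=(\Phi-\eps P)^+,\qquad\bar u:=\min\{\eps P,1\},\qquad\text{so that}\quad\int_{B_{1/4}}\bar u<\int_{B_{1/4}}V .
\]
We have $f(t)\le\lambda t$, with equality in $[0,1/2]$, and $f(1)=0$. Apply (T1) with $P_j$ in place of $P$, and pass to the limit using the Caccioppoli inequality. This shows that $V\in X$ is a subsolution in $\R^N$, and that $\bar u\in X$ is a supersolution in $\omega\times\R$.

Choose a smooth $\ell>0$ such that $\eps P\ge1$ for $|x_N|\ge\ell(x')$. The set $E:=\{\Phi\ge\eps\sigma\}$ is closed and contained in $\omega$. So there is $\varphi\in C^\infty(\R^n)$ with $\varphi<-\ell$ on $E$ and $\varphi>\ell$ outside $\omega$. Then $V$ vanishes outside $\Omega$, and
\[
\Omega\subset(\omega\times\R)\cup\{x_N>\ell(x')\}.
\]
In $\{x_N>\ell(x')\}$ the function $\bar u$ equals its maximum $1$. Hence $\bar u$ is a supersolution in all of $\Omega$.

The set $\Omega\cap\{x_N>\ell(x')\}$ contains arbitrarily large balls. We place there the subsolutions of Lemma \ref{bump}, with $a\to1$; their construction does not involve $\varphi$. Their supremum $V_0\in\cS$ satisfies $V_0\le\bar u$ and $\sup V_0=1$. We obtain solutions $u_1$ and $u_2$ of \eqref{P} with
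\[
V_0\le u_1\le\bar u,\qquad\max\{V_0,V\}\le u_2\le1 .
\]
Both have supremum $1$, and $\int_{B_{1/4}}u_1<\int_{B_{1/4}}u_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAC} G. Alberti, L. Ambrosio, X. Cabr\'e, \emph{On a long-standing conjecture of E. De Giorgi: symmetry in 3D for general nonlinearities and a local minimality property}, Acta Appl. Math. 65 (2001).

\bibitem{BDGQ} B. Barrios, L. Del Pezzo, J. Garc\'ia-Meli\'an, A. Quaas, \emph{Symmetry results in the half space for a semi-linear fractional Laplace equation through a one-dimensional analysis}, arXiv:1704.02597.

\bibitem{BCN} H. Berestycki, L. Caffarelli, L. Nirenberg, \emph{Monotonicity for elliptic equations in unbounded Lipschitz domains}, Comm. Pure Appl. Math. 50 (1997).

\bibitem{BCN2} H. Berestycki, L. Caffarelli, L. Nirenberg, \emph{Further qualitative properties for elliptic equations in unbounded domains}, Ann. Scuola Norm. Sup. Pisa 25 (1997).

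\bibitem{BG} H. Berestycki, C. Graham, \emph{A stable-compact method for qualitative properties of semilinear elliptic equations}, arXiv:2309.16642.

\bibitem{BGW} H. Berestycki, C. Graham, J. Wei, \emph{Uniqueness and multiplicity for semilinear elliptic problems in unbounded domains}, arXiv:2502.16780.

\bibitem{BGWW} H. Berestycki, C. Graham, J. Wei, K. Wu, \emph{Uniqueness and stability for fractional semilinear equations}, arXiv:2612.45699.

\bibitem{CEF} X. Cabr\'e, I. U. Erneta, J.-C. Felipe-Navarro, \emph{A Weierstrass extremal field theory for the fractional Laplacian}, Adv. Calc. Var. 17 (2024).

\bibitem{CRS} L. Caffarelli, J.-M. Roquejoffre, Y. Sire, \emph{Variational problems with free boundaries for the fractional Laplacian}, J. Eur. Math. Soc. 12 (2010).

\bibitem{CS} Ph. Cl\'ement, G. Sweers, \emph{Existence and multiplicity results for a semilinear elliptic eigenvalue problem}, Ann. Scuola Norm. Sup. Pisa 14 (1987).

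\bibitem{DQ} W. Dai, G. Qin, \emph{Maximum principles and the method of moving planes for the uniformly elliptic nonlocal Bellman operator and applications}, arXiv:2004.02879.

\bibitem{DSV} S. Dipierro, N. Soave, E. Valdinoci, \emph{On fractional elliptic equations in Lipschitz sets and epigraphs: regularity, monotonicity and rigidity results}, Math. Ann. 369 (2017); arXiv:1604.07755.

\bibitem{FR} X. Fern\'andez-Real, X. Ros-Oton, \emph{Integro-Differential Elliptic Equations}, Birkh\"auser, 2024.

\bibitem{FS} R. L. Frank, R. Seiringer, \emph{Non-linear ground state representations and sharp Hardy inequalities}, J. Funct. Anal. 255 (2008).

\bibitem{GNW} C. Gui, W.-M. Ni, X. Wang, \emph{On the stability and instability of positive steady states of a semilinear heat equation in $\R^n$}, Comm. Pure Appl. Math. 45 (1992).

\bibitem{HRSV} F. Hamel, X. Ros-Oton, Y. Sire, E. Valdinoci, \emph{A one-dimensional symmetry result for a class of nonlocal semilinear equations in the plane}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017).

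\bibitem{Ji} W. Ji, \emph{Uniqueness and nonuniqueness of positive bounded solutions for semilinear Dirichlet problems in epigraphs}, arXiv:2611.40641 (also in a version with C. Wang).

\bibitem{LC} Z. Liu, W. Chen, \emph{Maximum principles and monotonicity of solutions for fractional $p$-equations in unbounded domains}, arXiv:1905.06493.

\bibitem{MP} E. Mitidieri, S. I. Pohozaev, \emph{A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities}, Proc. Steklov Inst. Math. 234 (2001).

\bibitem{St} M. Struwe, \emph{Variational Methods}, 4th ed., Springer, 2008.

\end{thebibliography}

\end{document}
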